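\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm dt}
\newcommand{\eps}{\varepsilon}

\title{Borcea's variance conjecture for arbitrary positive charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Place positive charges of arbitrary real sizes at finitely many points of the plane, and let $\sigma_2$ be the standard deviation of the resulting distribution. We prove that every charge of smallest size lies within distance $\sigma_2$ of an equilibrium point or of a strictly larger charge, with equality only for equal charges on a regular polygon. Neither restriction on the sizes can be removed. Integer charges give Borcea's quadratic conjecture, whose published proofs are computer-assisted; the argument here can be checked by hand. For the mean deviation $\sigma_1$ we prove a bijective statement, with an absolute constant in place of the conjectured constant one: all charges but one can be paired with the equilibrium points at distances $O(\sigma_1)$.
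\end{abstract}
\maketitle

\section{Introduction}

Sendov conjectured in 1958 that a polynomial with all its zeros in the closed unit disk has a critical point within distance one of each zero. Tao proved this in large degrees~\cite{Tao22}, and Mazur settled every degree in 2026~\cite{Maz26}; see~\cite{Tao26} for an exposition. Borcea proposed replacing the radius of the disk by the $q$th deviation of the zeros, for any $q\ge1$~\cite{KPPSS}. The case $q=2$ was proved by Zhang~\cite{Zha26a} and by Bouthat and Fallat~\cite{BF26}. Both proofs depend on a computer verification; in~\cite{BF26} it covers the degrees $4$ to $2047$.

Borcea regarded these questions as part of the electrostatics of point charges~\cite{Bor07}. Put charges $\nu_1,\dots,\nu_k>0$ at distinct points $z_1,\dots,z_k$, where $k\ge2$, and set $\alpha_i:=\nu_i/\sum_j\nu_j$. The \emph{equilibrium points} $\xi_1,\dots,\xi_{k-1}$ are the zeros, with multiplicity, of the Cauchy transform
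\[
 C(z):=\sum_{i=1}^k\frac{\nu_i}{z-z_i},
\]
and the $q$th deviation is
\[
 \sigma_q:=\min_{c\in\C}\Bigl(\sum_{i=1}^k\alpha_i|z_i-c|^q\Bigr)^{1/q}.
\]
In matrix terms, the $\xi_j$ are the eigenvalues of the compression of $D=\operatorname{diag}(z_i)$ to the orthogonal complement of the unit vector $\mathbf v=(\sqrt{\alpha_i})$, and $\sigma_2=\|D\mathbf v-\langle D\mathbf v,\mathbf v\rangle\mathbf v\|$.

Every equilibrium point lies within $\sigma_2$ of a charge~\cite{Bor07}. As for polynomials, the difficult direction is the opposite one. Khavinson, Pereira, Putinar, Saff, and Shimorin raised the weighted variance problem in~\cite[Section~9]{KPPSS}, where they also showed with three masses that the most direct extension of Borcea's conjecture is false. Our main result is a sharp quadratic theorem for arbitrary positive charges.

\begin{theorem}\label{thm:main}
Suppose that $a=z_1$ carries a smallest charge, and let
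\[
 W:=\{\xi_1,\dots,\xi_{k-1}\}\cup\{z_i:\nu_i>\nu_1\}.
\]
Then $\dist(a,W)\le\sigma_2$. Equality holds if and only if all charges are equal and the $z_i$ are the vertices of a regular $k$-gon.
\end{theorem}

Two points count as a regular $2$-gon. If the $\nu_i$ are the multiplicities of the zeros of a polynomial and $a$ is a simple zero, then $W$ is the set of critical points. Thus Theorem~\ref{thm:main} contains the theorem of~\cite{BF26,Zha26a}, and hence Sendov's conjecture, together with their equality cases. It extends both statements to the generalized polynomials $\prod_i(z-z_i)^{\nu_i}$ with real exponents $\nu_i\ge1$. Proposition~\ref{prop:sharp} shows that the larger charges cannot be deleted from $W$, and that the minimality of $\nu_1$ cannot be dropped.

If an absolute constant is allowed, we can reach the exponent $q=1$, use equilibrium points only, and treat all the charges simultaneously.

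\begin{theorem}\label{thm:matching}
There is an absolute constant $\Lambda$ with the following property. For any positive charges and any $c\in\C$, there is a bijection from $z_1,\dots,z_k$ to the list $\xi_1,\dots,\xi_{k-1},c$ that moves each point by at most $\Lambda\sum_i\alpha_i|z_i-c|$. In particular, every $z_i$ with $\alpha_i\le1/2$ lies within $(2\Lambda+2)\sigma_1$ of an equilibrium point.
\end{theorem}

We do not prove Borcea's conjecture with the sharp constant one for $1\le q<2$. In that range, Theorem~\ref{thm:matching} is all that we obtain.

\subsection{The obstruction and the proof strategy}
Following~\cite{Maz26,Tao26,Zha26a,BF26}, we pass to the reciprocal coordinates $q=(a-\zeta)^{-1}$ and integrate the derivative along a segment issuing from $a$. The estimates of~\cite{BF26} then remove one or two factors from a product, or expand the product in elementary symmetric functions. These operations are unavailable when the factors have fractional exponents. Moreover, the total charge is now a continuous parameter, so the small cases cannot be enumerated.

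Two ideas take their place. First, we integrate in the direction of the conjugate of the mean of $q$, instead of toward the centroid. Zhang used such a comparison point in his proof of Schmeisser's conjecture~\cite{Zha26b}. Here it leaves essentially one real parameter in addition to the total charge.

Second, we estimate the \emph{real part} of the product, instead of its distance from a model product. The Schwarz lemma confines the logarithm of the product to an explicit disk. An elementary inequality for the exponential then shows that little is lost to oscillation. Deviations that increase the integral are never counted as errors, which is why one estimate suffices for small and large total charge.

\subsection{Organization and scope}
Section~\ref{sec:normalization} normalizes the problem and derives the upper bound for the integral. Section~\ref{sec:product} proves two lower bounds. Section~\ref{sec:exclusion} compares them, according to whether or not $a$ lies within $2\sigma_2$ of the centroid, and proves Theorem~\ref{thm:main}. Section~\ref{sec:further} contains the examples and the proof of Theorem~\ref{thm:matching}, which rests on Tolsa's theorem on analytic capacity. The decimals below come from evaluating elementary functions at explicit points, with rounding in the safe direction.

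\section{Normalization and reciprocal moments}\label{sec:normalization}

Rescale the charges and apply an affine change of variable so that
\begin{equation}\label{eq:normal}
 \nu_1=1\le\nu_i,\qquad \sum_i\nu_iz_i=0,\qquad \sum_i\nu_i|z_i|^2=n:=\sum_i\nu_i .
\end{equation}
Then $\sigma_2=1$. We write $m:=n-1$ and $\eps:=1/m$; the numbers $n$ and $m$ need not be integers. Throughout Sections~\ref{sec:normalization}--\ref{sec:exclusion} we assume that
\begin{equation}\label{eq:counter}
 \dist(a,W)\ge1,
\end{equation}
and we aim to show that the charges are equal and form a regular polygon.

We begin with at most three points. The argument is that of~\cite[Section~3]{KPPSS}, which does not use integrality.

\begin{lemma}\label{lem:three}
If $k\le3$, then the charges are equal and form a regular $k$-gon.
\end{lemma}
\begin{proof}
For $k=2$ we have $|a-\xi_1|=\alpha_1|a-z_2|$ and $\sigma_2=\sqrt{\alpha_1\alpha_2}\,|a-z_2|$. Hence \eqref{eq:counter} forces $\alpha_1=\alpha_2$.

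For $k=3$, put $\mathbf v_j:=(\sqrt{\alpha_i}/(\xi_j-z_i))_i$. The vectors $\mathbf v,\mathbf v_1,\overline{\mathbf v_2}$ are mutually orthogonal, because $C(\xi_j)=0$, and $C'(\xi_1)=0$ when $\xi_1=\xi_2$. Also $-\sum_i\alpha_iz_i/(\xi_j-z_i)=1$, so $\|\mathbf v_j\|\ge1$ by Cauchy--Schwarz. The first coordinates of the corresponding orthonormal basis give
\[
 1=\alpha_1+\sum_{j=1}^2\frac{\alpha_1}{|\xi_j-a|^2\|\mathbf v_j\|^2}\le3\alpha_1\le1 .
\]
Thus the charges are equal. Equality in Cauchy--Schwarz gives $(\xi_j-z_i)^{-1}=-\overline{z_i}$ for both values of $j$, so $\xi_1=\xi_2$. Since $\xi_1+\xi_2=0$, the $z_i$ are the zeros of $z^3-a^3$.
\end{proof}

From now on $k\ge4$, so that $m\ge3$. Define the \emph{critical measure}
\[
 \tau:=\sum_{j=1}^{k-1}\delta_{\xi_j}+\sum_{i=1}^k(\nu_i-1)\delta_{z_i}.
\]
It is positive, has mass $m$, and has support $W$. We let $\E$ denote the average over $\zeta$ with respect to $\tau/m$. The next lemma is a weighted form of Schoenberg's inequality, obtained by the compression method of Pereira~\cite{Per03} and Malamud~\cite{Mal05}.

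\begin{lemma}\label{lem:critical}
We have $\E(\zeta)=0$, $\kappa:=\E(|\zeta|^2)\le1-\eps$, and $|a|^2\le m$.
\end{lemma}
\begin{proof}
Let $B$ be the compression of $D$ to $\mathbf v^\perp$. By Cramer's rule,
$\det(z-B)=\det(z-D)\,C(z)/n$, so the eigenvalues of $B$ are the $\xi_j$. By \eqref{eq:normal}, $\langle D\mathbf v,\mathbf v\rangle=0$ and $\|D\mathbf v\|=\|D^*\mathbf v\|=1$. Taking the trace of $B$, and applying Schur's inequality for its Frobenius norm, we get
\[
 \sum_j\xi_j=\sum_iz_i,\qquad \sum_j|\xi_j|^2\le\sum_i|z_i|^2-2 .
\]
Adding the contribution of the masses $\nu_i-1$ gives the first two assertions. Finally, $|a|^2=|\sum_{i\ge2}\nu_iz_i|^2\le m(n-|a|^2)$ gives the third.
\end{proof}

Put $q:=(a-\zeta)^{-1}$ and $\rho:=|a-\zeta|$, so that $\rho\ge1$ by \eqref{eq:counter}. We use the remaining freedom of rotation to make the mean of $q$ nonnegative; the point $a$ is then complex in general. Set
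\begin{gather*}
 A:=|a|,\qquad x:=\E(q)\in[0,1],\qquad s:=\E(\rho^{-2}),\qquad w:=\E(\rho^{-1}),\\
 u:=\E(\rho-\rho^{-1}),\qquad M:=\E(\rho^2),\qquad P:=\exp\E(\log\rho^2).
\end{gather*}
Parts (2) and (4) of the following lemma are adapted from~\cite[Lemma~2.2]{BF26}.

\begin{lemma}\label{lem:moments}
The following hold.
\begin{enumerate}
\item $\E(\rho)\ge A$, $M=A^2+\kappa$, $x\le w\le1$, and $u\ge A-w$.
\item $|a-x|\le u$ and $u^2\le A^2(1-x^2)$.
\item $2Ax>A^2s$. In particular $x>0$, and $s\le x$ if $A\ge2$.
\item $|1-ax|^2\le\kappa(s-x^2)$.
\item If $A\ge1$, then $(A-1)^2\le(1-w)(A^2-A+\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\E(\zeta)=0$ and the definitions. For (2), we have $a-x=\E(q^{-1}-\overline q)$ and $|q^{-1}-\overline q|=\rho-\rho^{-1}$. Cauchy--Schwarz gives $u^2\le(1-s)(M-1)$, and we have $s\ge x^2$ and $M-1\le A^2$.

Since $1-aq=-\zeta q$, we have $1-2x\re a+A^2s=\E|1-aq|^2\le\kappa<1$, which proves (3). The same identity gives $ax-1=\E(\zeta(q-x))$, and (4) follows by Cauchy--Schwarz. Lastly,
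\[
 (A-1)^2\le\bigl(\E(\rho-1)\bigr)^2\le\E(1-\rho^{-1})\,\E(\rho^2-\rho)\le(1-w)(M-A).\qedhere
\]
\end{proof}

We now connect the critical measure with the charges. For $0\le t<1$ and $0<T\le1$, define
\[
 F(t):=\exp\bigl(m\,\E\log(1-tq)\bigr),\qquad I(T):=n\biggl|\int_0^TF(t)\dd\biggr|,
\]
using the principal logarithm.

\begin{lemma}\label{lem:upper}
For $0<T\le1$,
\begin{equation}\label{eq:upper}
 I(T)\le T\biggl(\frac{n(1+|a-T|^2)-T^2}{mP}\biggr)^{m/2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:counter}, every charge in the open disk $|z-a|<1$ has size one. Hence $f(z):=\prod_i(z-z_i)^{\nu_i}$ has a holomorphic branch in that disk, and
\[
 f'(z)=f(z)C(z)=n\prod_i(z-z_i)^{\nu_i-1}\prod_j(z-\xi_j).
\]
Therefore $|f'(a)|=nP^{m/2}$ and $f'(a-t)=f'(a)F(t)$. Since $f(a)=0$, we obtain $|f(a-T)|=P^{m/2}I(T)$; the case $T=1$ follows by continuity. On the other hand, \eqref{eq:normal} gives
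\[
 \sum_{i\ge2}\nu_i|a-T-z_i|^2=n(1+|a-T|^2)-T^2 .
\]
The weighted AM--GM inequality now proves \eqref{eq:upper}.
\end{proof}

\section{The product along the segment}\label{sec:product}

We bound $I(T)$ from below for two endpoints, $T=x$ and $T=1$. In each case we place $\log F(t)$ in a disk with a real center and then apply the following lemma.

\begin{lemma}\label{lem:exp}
Let $|z|\le r$. Then $\re e^z\ge e^{-r}-\frac19re^r$. If $r\le1$, then $\re e^z\ge e^{-r}$.
\end{lemma}
\begin{proof}
Write $z=\theta+i\eta$, where we may assume $\eta\ge0$. If $\cos\eta\ge0$, then
\[
 e^{-r}-\re e^z\le e^{-r}(1-\cos\eta)\le\tfrac12r^2e^{-r}\le\frac{re^r}{4e}\le\frac{re^r}9 .
\]
If $\cos\eta<0$, then $r\ge\eta>\pi/2$ and $\theta\le r-\eta^2/(2r)$. Since $r^{-1}e^{-\eta^2/(2r)}\le2/(e\eta^2)$,
\[
 \frac{e^{-r}-\re e^z}{re^r}\le\frac{e^{-2\eta}}\eta+\frac{2|\cos\eta|}{e\eta^2}.
\]
For $\eta\le1.9$, we use $|\cos\eta|\le\eta-\pi/2\le0.092\,\eta^2$, and the right-hand side is at most $0.028+0.068$. For $\eta\ge1.9$, the tangent line to $-\cos$ at $3\pi/4$ gives $|\cos\eta|\le(1+\eta-3\pi/4)/\sqrt2\le0.131\,\eta^2$, and the right-hand side is at most $0.012+0.097$. Both sums are below $1/9$.

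If $r\le1$, then
\[
 \theta+r\ge r-\sqrt{r^2-\eta^2}\ge1-\sqrt{1-\eta^2}\ge-\log\cos\eta .
\]
The last step follows by comparing derivatives, since $\tan(\arcsin\eta)\ge\tan\eta$. This proves the second assertion.
\end{proof}

\subsection{The endpoint $T=x$}
Suppose that $x<1$, and put
\[
 v:=1-x^2,\qquad\beta(t):=1-2xt+t^2,\qquad f_+:=\beta^{m/2},\qquad
 f_-(t):=(1-t)^{\frac{m(1+x)}2}(1+t)^{\frac{m(1-x)}2}.
\]
The next lemma is a disk version of the classical growth bounds for starlike functions with a prescribed second coefficient; compare~\cite{Fin67}.

\begin{lemma}\label{lem:disk}
For $0\le t<1$, the number $\log F(t)$ lies in the closed disk with diameter $[\log f_-(t),\log f_+(t)]$. For $0\le t\le x$, the radius $r(t)$ of this disk satisfies
\begin{equation}\label{eq:radius}
 r(t)f_+(t)\le\frac{mv}2\,t^2(1-xt)^{\frac{m-3}2}.
\end{equation}
\end{lemma}
\begin{proof}
For complex $|t|<1$, let $p(t):=\E\bigl(q/(1-tq)\bigr)$, so that $F'/F=-mp$. The image of the closed unit disk under $q\mapsto q/(1-tq)$ is convex. Hence $p=\chi/(1-t\chi)$, where $\chi:=p/(1+tp)$ is holomorphic, $|\chi|\le1$, and $\chi(0)=x$. By the Schwarz lemma, $\chi=(x+\omega)/(1+x\omega)$ with $|\omega|\le|t|$. For real $t\in[0,1)$, it follows that
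\[
 p(t)=\frac{x+\omega}{1-xt+(x-t)\omega}
 \quad\text{lies in the disk with diameter}\quad
 \Bigl[\frac{x-t}{\beta(t)},\frac{x+t}{1-t^2}\Bigr].
\]
The endpoints are $-f_+'/(mf_+)$ and $-f_-'/(mf_-)$, so integration proves the first assertion.

For $t\le x$ we have
\[
 r'(t)=\frac{mvt}{(1-t^2)\beta}\le\frac{mvt}{(1-xt)\beta}
 =\frac{\mathrm d}{\mathrm dt}\,\frac m2\log\frac{\beta}{(1-xt)^2}.
\]
Use $\beta=(1-xt)^2+vt^2$ and $\log Y\le(Y-1)/\sqrt Y$ for $Y\ge1$ to get $r\le mvt^2/\bigl(2(1-xt)\sqrt\beta\,\bigr)$. Since $\beta\le1-xt$ on $[0,x]$, this proves \eqref{eq:radius}.
\end{proof}

\begin{proposition}\label{prop:near}
If $0<x<1$, then $I(x)>xe^{(1-x^2)/2}$.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:exp} and~\ref{lem:disk} give $\re F\ge f_--rf_+/9$. Thus $I(x)\ge R-J/9$, where
\[
 R:=n\int_0^xf_-\dd,\qquad J:=n\int_0^xrf_+\dd .
\]
In \eqref{eq:radius} we may either discard the last factor or integrate it over $[0,1/x]$. This gives
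\[
 J\le J_1:=\frac{nmvx^3}6,\qquad J\le J_2:=\frac{8mv}{(m-1)(m+3)x^3}.
\]
Since $(m-1)(m+3)\ge m(m+1)$, we have $J^3\le J_1J_2^2\le32v^3/(3x^3)$. Consequently
\begin{equation}\label{eq:J}
 \frac J9\le\min\Bigl\{\frac{n^2x^3}{54},\frac v{4x}\Bigr\}.
\end{equation}

\smallskip\noindent\emph{Case 1: $x\ge1/2$.}
Put $\delta:=1-x$. Then
$f_-=(1-t)^m\bigl(\frac{1+t}{1-t}\bigr)^{m\delta/2}\ge(1-t)^m(1+m\delta t)$, so
\[
 R\ge1-\delta^n+\frac{m\delta}{m+2}\bigl(1-\delta^n(1+nx)\bigr).
\]
The quantity $\delta^n(1+nx)$ decreases with $n$, and $n\ge4$. For $\delta\le1/2$ we therefore obtain
\[
 R\ge1-\delta^4+\tfrac35\delta\bigl(1-\delta^4(5-4\delta)\bigr)\ge1+0.6\,\delta-0.475\,\delta^2 .
\]
Also $v/(4x)=\delta/2+\delta^2/(4x)\le(\delta+\delta^2)/2$. Hence $I(x)>1-\delta^2=x(1+\delta)$. This is at least $xe^{v/2}$, because $\log(1+\delta)\ge\delta-\delta^2/2=v/2$.

\smallskip\noindent\emph{Case 2: $x\le1/2$.}
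Put $y:=nx^2$. Integrate the identity $\bigl((1-t^2)f_-\bigr)'=-(mx+(m+2)t)f_-$ over $[0,x]$. Since $f_-$ is decreasing, $\int_0^xtf_-\dd\le\frac x2\int_0^xf_-\dd$. Moreover, $(1-x^2)f_-(x)\le e^{-(1+3m/2)x^2}\le e^{-11y/8}$. Therefore
\[
 xR\ge\frac{2n}{3m+2}\bigl(1-e^{-11y/8}\bigr)\ge\frac23\bigl(1-e^{-11y/8}\bigr).
\]
By \eqref{eq:J}, and since $x^2\le\min\{y,1\}/4$,
\[
 \frac{xJ}9+x^2e^{v/2}\le\min\Bigl\{\frac{y^2}{54},\frac14\Bigr\}+\min\{0.413\,y,\ 0.364\}.
\]
For $y\le1$, concavity gives $xR\ge0.498\,y$, while the last bound is at most $0.432\,y$. For $1\le y\le2$ the corresponding numbers are $0.498$ and $0.439$. For $y\ge2$ they are $0.624$ and $0.614$. In each range $R-J/9>xe^{v/2}$.
\end{proof}

\subsection{The endpoint $T=1$}
When $a$ is far from the centroid, the mean $x$ is small and a longer segment is needed. In compensation, Lemma~\ref{lem:moments}(3) then gives $s\le x$.

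\begin{proposition}\label{prop:far}
If $s\le x$, then $I(1)>0.56\,n/(mx+1)$.
\end{proposition}
\begin{proof}
Put $K:=mx$, $\varphi(t):=-\log(1-t)-t$, and $h(t):=t-t^2/2$. The power series of the logarithm and the AM--GM inequality give, respectively,
\[
 |\log F(t)+Kt|\le ms\,\varphi(t)\le K\varphi(t),\qquad
 |F(t)|\le(1-2xt+st^2)^{m/2}\le e^{-Kh(t)}.
\]
Define $T_1<T_2<1$ by $K\varphi(T_1)=1$ and $K\varphi(T_2)=\pi/2$. By Lemma~\ref{lem:exp}, $\re F\ge(1-t)^K$ on $[0,T_1]$. On $[T_1,T_2]$ we have $\re F\ge0$, and on $[T_2,1)$ we have $\re F\ge-e^{-Kh(T_2)}$. Hence
\begin{equation}\label{eq:zones}
 (K+1)\re\int_0^1F\dd\ge1-(1-T_1)^{K+1}-(K+1)(1-T_2)e^{-Kh(T_2)}.
\end{equation}

We estimate both losses with
\[
 \varphi(t)\le\frac{t^2}2+\frac{t^3}{3(1-t)}=\frac{t^2(3-t)}{6(1-t)}.
\]
First, $KT_1=T_1/\varphi(T_1)\ge3(1-T_1)$. Therefore
\[
 (1-T_1)^{K+1}=(1-T_1)e^{-1-KT_1}\le\frac1{3e^2}<0.046 .
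\]

For the second loss, write $y:=1-T_2$ and $h:=h(T_2)=T_2(1+y)/2$. Then $e^h\le1+T_2=2-y$ and $K\ge3\pi y/(T_2^2(2+y))$. Since $T_2^2(2+y)\ge2-3y$, it follows that
\[
 (K+1)h^2\ge\frac{(1+y)^2(2+6.42\,y)}{4(2+y)} .
\]
Applying $Y^2e^{-Y}\le4e^{-2}$ with $Y=(K+1)h$, we find
\[
 (K+1)ye^{-Kh}\le\frac{4e^{-2}y(2-y)}{(K+1)h^2}
 \le\frac{64e^{-2}}{2/y+10.42+14.84\,y+6.42\,y^2}.
\]
Because $y^2\ge2y/3-1/9$, the last denominator is at least $9.7+2/y+19.12\,y>22$. The second loss is thus below $64e^{-2}/22<0.394$, and the right-hand side of \eqref{eq:zones} exceeds $0.56$.
\end{proof}

\section{Comparison of the two bounds}\label{sec:exclusion}

It remains to show that the right-hand side of \eqref{eq:upper} does not exceed the lower bounds just obtained. This amounts to bounding the geometric mean $P$ from below. There are two regimes.

\subsection{A charge near the centroid}

\begin{proposition}\label{prop:Pnear}
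If $A\le2$, then $nu^2\le(n-x^2)(P-1)$.
\end{proposition}
\begin{proof}
\emph{Case 1: $A\le8/7$.}
The inequality $\log X\ge2(X-1)/(X+1)$, for $X=\rho^2\ge1$, is equivalent to
\[
 (\rho-\rho^{-1})^2\le\tfrac12(\rho^2-\rho^{-2})\log\rho^2 .
\]
Cauchy--Schwarz and Jensen's inequality then give $u^2\le\frac12(M-M^{-1})\log P$. Here $M\le2.31-\eps$, so concavity gives $\frac12(M-M^{-1})\le0.94-0.59\,\eps$. Since $(1+\eps)(0.94-0.59\,\eps)<1$ for every $\eps$, we obtain $nu^2\le m(P-1)$. This suffices because $m\le n-x^2$.

\smallskip
For the other two cases we use
\[
 \rho-\rho^{-1}\le\tfrac{11}6\log\rho+\tfrac1{12}(\rho^2-1)\qquad(\rho\ge1).
\]
Indeed, the right-hand side minus the left has derivative $(\rho-1)(\rho-2)(\rho-3)/(6\rho^2)$, and it is nonnegative at $\rho=1$ and $\rho=3$. Averaging gives $11\log P\ge12u-A^2+\eps$. Since $n/(n-x^2)\le1+\eps x^2$, we have
\[
 \log\Bigl(1+\frac{nu^2}{n-x^2}\Bigr)\le\log(1+u^2)+\frac{\eps x^2u^2}{1+u^2}.
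\]
It is therefore enough to prove
\begin{equation}\label{eq:H}
 H:=\frac{12u-A^2}{11}-\log(1+u^2)\ \ge\ \eps\Bigl(\frac{x^2u^2}{1+u^2}-\frac1{11}\Bigr).
\end{equation}

\smallskip\noindent\emph{Case 2: $8/7\le A\le\sqrt3$.}
Lemma~\ref{lem:moments} gives $A\le1+u$, hence $u\ge1/7$, and also $x^2\le1-u^2/3$. The latter implies $x^2u^2/(1+u^2)\le1/3$. As $\eps\le1/3$, the right-hand side of \eqref{eq:H} is at most $8/99<0.081$. It is negative if $u\le0.3$. On the other hand,
\[
 H\ge\frac{12u-\min\{3,(1+u)^2\}}{11}-\log(1+u^2).
\]
This lower bound is concave on $[1/7,\sqrt3-1]$ and increasing afterwards. Its values at $1/7$, $0.3$, and $\sqrt3-1$ exceed $0.016$, $0.087$, and $0.096$, respectively. This proves \eqref{eq:H}.

\smallskip\noindent\emph{Case 3: $\sqrt3\le A\le2$.}
Put $b:=A-1$. Parts (1) and (5) of Lemma~\ref{lem:moments} give
\[
 x\le w_0:=1-b^2/3,\qquad u\ge u_0:=b+b^2/3>0.9 .
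\]
We have $w_0^2<3/4$. Maximizing $b(1-b^2/3)^2$ also gives $w_0^2u_0\le\frac43\cdot\frac{16}{25}\sqrt{3/5}<\frac23$. Since $u^2/(1+u^2)\le u/2$ and $\eps\le A^{-2}\le1/3$, the right-hand side of \eqref{eq:H} is at most
\[
 \frac8{33A^2}+\frac{u-u_0}8 .
\]
On $[3/4,\infty)$, the function $\log(1+u^2)-0.96\,u$ attains its maximum at $u=4/3$, where it is below $-0.258$. Hence $H\ge0.13\,u+0.258-A^2/11$. As $0.13>1/8$, it remains to check that
\[
 0.13\,u_0+0.258-\frac{A^2}{11}-\frac8{33A^2}\ge0 .
\]
The left-hand side is concave in $A$. It exceeds $0.02$ at $A=\sqrt3$ and $0.007$ at $A=2$.
\end{proof}

\subsection{A charge far from the centroid}
For $T=1$, the right-hand side of \eqref{eq:upper} equals $\Theta^{m/2}$, where
\[
 \Theta:=\frac{1+(1+\eps)|a-1|^2}P .
\]

\begin{proposition}\label{prop:Pfar}
If $A\ge2$, then $\dfrac{mx+1}n\,\Theta^{m/2}<0.56$.
\end{proposition}
\begin{proof}
Here $m\ge A^2\ge4$ and $s\le x$. Expanding Lemma~\ref{lem:moments}(4) and dividing by $x$ gives $2\re a\ge x^{-1}+Mx-\kappa\ge2\sqrt M-\kappa$. Therefore
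\[
 |a-1|^2\le(\sqrt M-1)^2=(A-1)^2+\kappa\Bigl(1-\frac2{\sqrt M+A}\Bigr).
\]
Since $(1+\eps)\kappa\le1$ and $M\le A^2+1$, we obtain
\begin{equation}\label{eq:numerator}
 \Theta P\le2+(1+\eps)(A-1)^2-2\bigl(\sqrt{A^2+1}-A\bigr).
\end{equation}

To estimate $P$, fix $L>1$ and put $c_L:=(\log L-1+L^{-1})/(L-1)^2$. By Taylor's formula with integral remainder, the quotient
$(\log L+(\rho-L)/L-\log\rho)/(\rho-L)^2$ decreases in $\rho$. Hence it is at most $c_L$ for $\rho\ge1$. Averaging, with Lemma~\ref{lem:moments}(1), gives
\begin{equation}\label{eq:Plower}
 \tfrac12\log P\ge\log L+\frac{A-L}L-c_L\bigl((A-L)^2+\kappa\bigr).
\end{equation}

\smallskip\noindent\emph{Case 1: $A\ge11/4$.}
Take $L=A$. We have
\[
 Ac_A=\int_0^1\frac{1-t}{1+t(A-1)}\dd\le2\log2-1<0.4,
\]
so $\sqrt P\ge Ae^{-c_A}\ge A-0.4$. By \eqref{eq:numerator} and $\eps\le A^{-2}$,
\[
 \Theta P\le(A-1)^2+2+(1-A^{-1})^2\le(A-0.4)^2 .
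\]
The last inequality reads $2+(1-A^{-1})^2\le1.2A-0.84$. It holds at $A=11/4$, and its right-hand side has the larger derivative. Thus $\Theta\le1$. Lemma~\ref{lem:moments}(5) gives $x\le A/(A^2-A+1)<0.48$, and $n>8.5$. Hence $(mx+1)/n=x+(1-x)/n<0.55$.

\smallskip\noindent\emph{Case 2: $2\le A\le11/4$.}
Put $y:=A-2\in[0,3/4]$ and take $L=3$. Since $4c_3=\log3-2/3$, inequality \eqref{eq:Plower} gives
\[
 \log P\ge\log3+(y\log3-2c_3y^2)+2c_3\eps,\qquad 0.215<2c_3<0.216 .
\]
The term in parentheses is at least $1.098\,y-0.216\,y^2\ge0.93\,y$. The first three terms of the exponential series therefore give
\[
 P\ge(3+3.29\,y+0.6\,y^2)(1+0.215\,\eps).
\]
By convexity, $2(\sqrt{A^2+1}-A)\ge0.472-0.212\,y$. So \eqref{eq:numerator} gives
\[
 \Theta P\le2.528+2.212\,y+y^2+\eps(1+y)^2 .
\]
Subtracting, we find
\[
 (0.885-\Theta)P\ge0.127+0.34\,y-\eps\,(0.43+1.38\,y+y^2).
\]
The last factor is at most $(2+y)^2(0.11+0.25\,y)$, and $\eps\le(2+y)^{-2}$. Hence $\Theta<0.885$.

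Finally, $(2+\kappa)(A-1)^2-(A^2-A+\kappa)=(A-2)\bigl((1+\kappa)(A-1)+\kappa\bigr)\ge0$. Lemma~\ref{lem:moments}(5) thus gives $1-x\ge1/(2+\kappa)\ge1/(3-\eps)$. Since $\eps\le1/4$,
\[
 \frac{mx+1}n\,\Theta^{m/2}\le\Bigl(1-\frac1{(1+\eps)(3-\eps)}\Bigr)\Theta^2
 \le\frac{39}{55}\,(0.885)^2<0.56 .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For equal charges on a regular polygon, $W$ consists of the center and $\dist(a,W)=\sigma_2$. It therefore suffices to show that \eqref{eq:normal} and \eqref{eq:counter} force this configuration. By Lemma~\ref{lem:three} we may assume $k\ge4$.

Suppose that $A\ge2$. Then $s\le x$, and Proposition~\ref{prop:far} and Lemma~\ref{lem:upper} give $0.56\,n/(mx+1)<I(1)\le\Theta^{m/2}$. This contradicts Proposition~\ref{prop:Pfar}.

Hence $A<2$. Since $|a-x|\le u$, Proposition~\ref{prop:Pnear} gives $n(1+|a-x|^2)-x^2\le(n-x^2)P$. Lemma~\ref{lem:upper}, with $T=x>0$, now yields
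\[
 I(x)\le x\Bigl(1+\frac{1-x^2}m\Bigr)^{m/2}\le xe^{(1-x^2)/2}.
\]
By Proposition~\ref{prop:near}, this is possible only if $x=1$. In that case $q=1$ throughout $W$, so $W$ is a single point, which is $0$ by Lemma~\ref{lem:critical}. Thus every $\xi_j$ is $0$. An equilibrium point is never one of the $z_i$, so $W$ contains no charge and all $\nu_i$ equal one. The polynomial $\prod_i(z-z_i)$ then has derivative $kz^{k-1}$, and it equals $z^k-a^k$.
\end{proof}

\section{Sharpness and the mean deviation}\label{sec:further}

\subsection{The restrictions on the sizes}
Perturbing one charge of a regular octagon shows that both restrictions in Theorem~\ref{thm:main} are needed.

\begin{proposition}\label{prop:sharp}
Let $1\le q<\infty$.
\begin{enumerate}
\item There is a system of eight charges in which a smallest charge is at distance greater than $\sigma_q$ from every equilibrium point.
\item There is a system of eight charges in which some charge is at distance greater than $\sigma_q$ from every equilibrium point and from every charge of a different size.
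\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q(z):=z^8-1+\sum_{j=1}^7c_jz^j$ with $c=(c_j)$ small, and let $\omega:=e^{i\pi/4}$. Denote by $z_\ell$ the zero of $Q$ near $\omega^\ell$, for $0\le\ell\le7$. We have $z^7/Q(z)=\sum_\ell\alpha_\ell/(z-z_\ell)$ with $\alpha_\ell=z_\ell^7/Q'(z_\ell)$ and $\sum_\ell\alpha_\ell=1$. Up to errors $O(|c|^2)$,
\[
 \omega^{-\ell}z_\ell=1-\frac18\sum_jc_j\omega^{\ell j},\qquad
 8\alpha_\ell=1-\frac18\sum_jjc_j\omega^{\ell j}.
\]
Thus $c\mapsto(\alpha_\ell)$ is locally biholomorphic onto the hyperplane $\sum_\ell\alpha_\ell=1$. In particular, for small real $\eta$ we may prescribe the charge $1+\eta$ at $z_p$ and the charge $1$ at the other seven points. The only equilibrium point is then $0$. Solving for $c$ gives $c_j=-\eta\omega^{-pj}/j+O(\eta^2)$, so
\[
 |z_\ell|=1+\frac\eta8S_{\ell-p}+O(\eta^2),\qquad S_\ell:=\sum_{j=1}^7\frac{\cos(\pi\ell j/4)}j .
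\]
The $S_\ell$ sum to zero over a period, so $\sigma_q\le1+O(\eta^2)$. Moreover, $S_{\pm1}=\frac{32\sqrt2}{105}-\frac14>0$ and $S_{\pm4}<0$.

For (1), take $p=1$ and $\eta>0$; then $z_0$ carries a smallest charge and $|z_0|>\sigma_q$. For (2), take $p=4$ and $\eta<0$. Again $|z_0|>\sigma_q$, and the only charge of a different size is at distance $2+O(\eta)$ from $z_0$.
\end{proof}

\subsection{Pairing all the charges}
We use two facts about the analytic capacity $\gamma$ of a compact set $E\subset\C$. The first is classical: $\gamma(E)\ge\frac14\diam E$ if $E$ is connected. The second is Tolsa's theorem~\cite{Tol03}, which states that $\gamma(E)$ is at most an absolute constant times the supremum of $\mu(E)$ over all positive measures $\mu$ on $E$ whose Cauchy transform is bounded by one. Together they give an absolute constant $\Lambda$ such that every continuum $E$ carries a positive measure $\mu$ with
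\begin{equation}\label{eq:tolsa}
 \diam E\le\Lambda\mu(E),\qquad\biggl|\int\frac{\mathrm d\mu(\zeta)}{z-\zeta}\biggr|\le1\quad(z\notin E).
\end{equation}

\begin{lemma}\label{lem:pairing}
Let $z_1,\dots,z_k$ be distinct and let $b_1,\dots,b_k\in\C$. The zeros of the polynomial
\[
 \prod_i(z-z_i)\Bigl(1+\sum_i\frac{b_i}{z-z_i}\Bigr)
\]
can be labeled $\lambda_1,\dots,\lambda_k$ so that $|\lambda_i-z_i|\le\Lambda\sum_j|b_j|$ for every $i$.
\end{lemma}
\begin{proof}
If $b_i=0$, take $\lambda_i=z_i$ and remove that index. We may thus assume that no $b_i$ vanishes. Replace each $b_i$ by $tb_i$, where $0\le t\le1$. The resulting polynomials are monic of degree $k$, so their zeros can be written as continuous functions $\lambda_i(t)$ with $\lambda_i(0)=z_i$. For $t>0$, the point $\lambda_i(t)$ is none of the $z_j$, and
\[
 \sum_j\frac{b_j}{z_j-\lambda_i(t)}=\frac1t\ge1 .
\]
Fix $t_0>0$ and choose $\mu$ as in \eqref{eq:tolsa} for the continuum $E:=\lambda_i([t_0,1])$. Then
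\[
 \mu(E)\le\int\sum_j\frac{b_j}{z_j-\zeta}\,\mathrm d\mu(\zeta)\le\sum_j|b_j| .
\]
Hence $|\lambda_i(1)-\lambda_i(t_0)|\le\Lambda\sum_j|b_j|$. Let $t_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Apply Lemma~\ref{lem:pairing} with $b_i=\alpha_i(z_i-c)$. The polynomial in that lemma is then $(z-c)\prod_j(z-\xi_j)$, which proves the first assertion.

For the second, choose $c$ attaining $\sigma_1$ and let $\alpha_i\le1/2$. We are done unless $z_i$ is paired with $c$, in which case $|z_i-c|\le\Lambda\sigma_1$. The other charges have total weight at least $1/2$, so one of them lies within $2\sigma_1$ of $c$. That charge is paired with an equilibrium point, and the triangle inequality finishes the proof.
\end{proof}

\end{document}
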